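\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Scarf's algorithm and stable marriages:\\ a short proof, for every pivoting rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Faenza, He and Sethuraman proved that Scarf's algorithm, equipped with a suitable cardinal pivoting rule, finds a stable marriage in polynomial time. This paper gives a short proof of their theorem, for the same input matrices. The ordinal basis orients the columns so that each cardinal pivot runs along a directed cycle, and the signs on this cycle can be read off without looking at the current vertex. As a consequence, no special rule is needed: with $|E|$ acceptable pairs, the algorithm stops within $2|E|$ iterations, however ties in the ratio test are broken and however the right-hand side is perturbed.
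\end{abstract}

\section{Introduction}

A stable matching in a bipartite graph is usually computed by deferred acceptance~\cite{GS}. It can also be computed by Scarf's pivoting algorithm~\cite{Scarf}, whose appeal is that it extends to hypergraphs~\cite{AF} and to markets with couples~\cite{BFI,NV}. The general problem solved by Scarf's algorithm is PPAD-complete~\cite{KPRST}, and Bir\'o and Fleiner~\cite{BF} asked whether the algorithm is efficient on matching games.

Faenza, He and Sethuraman~\cite{FHS} answered this question for the marriage model. The bipartite matching polytope is degenerate, so they design a rule that selects the leaving column, and then describe in detail the bases and vertices that this rule visits. The goal of this paper is to show that both the rule and the description can be dispensed with.

We fix the setting in Section~\ref{sec:setting}, state the results in Section~\ref{sec:contribution}, and discuss earlier work in Section~\ref{sec:related}. Section~\ref{sec:overview} outlines the argument and Section~\ref{sec:review} recalls the algorithm. The proof is in Section~\ref{sec:poly}, and perturbations are treated in Section~\ref{sec:perturbation}.

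\subsection{Scarf's Lemma and the Marriage Model}\label{sec:setting}

A \emph{marriage instance} consists of a set $V=M\cup W$ of $n$ \emph{agents} (men and women), a nonempty set $E$ of man--woman pairs called \emph{valid edges}, and, for each agent $v$, a strict preference order on the valid edges containing $v$. Each agent $v$ also has a \emph{loop} $\ell_v=\{v\}$, which stands for being single and is the worst option of $v$. Loops and valid edges are called \emph{columns}. A \emph{matching} is a set $\mu$ of columns such that each agent $v$ lies in exactly one of them, denoted by $\mu(v)$. It is \emph{stable} if no valid edge is strictly preferred by both of its agents to their columns in $\mu$.

Let $A=(I|A')$ be the agent--column incidence matrix. For $b\in\Q^V_{>0}$, consider the polytope
\[
P=\{x\ge 0: Ax=b\}.
\]
For $b=\one$ this is the matching polytope. A \emph{feasible basis} is a set $B$ of $n$ linearly independent columns of $A$ with $A_B^{-1}b\ge0$. We use the classical fact that $A$ is totally unimodular~\cite[Chapter~19]{Schrijver}.

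The preferences enter through a matrix $C=(c_{v,h})$ with the same rows and columns as $A$. The first row belongs to a man $m_1$, and we write $\ell_1$ for his loop.

\begin{definition}\label{def:admissible}
The matrix $C$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(C1)] Each row $v$ has distinct entries. In increasing order, they belong to: the loop $\ell_v$; the valid edges containing $v$, from the worst to the best for $v$; the other valid edges; the other loops.
\item[(C2)] If two valid edges contain the same man, then row $m_1$ gives the larger entry to the one he prefers.
\end{enumerate}
\end{definition}

Only the order within each row matters, so we assume that the entries of each row are $0,1,\dots,n+|E|-1$.

The matrix $C^*$ of~\cite[Section~5.1]{FHS} is obtained as follows. List the loops, then the valid edges of $m_1$ from his best to his worst, then those of $m_2$, and so on. Fill in each row according to (C1), letting the entries of the ``other valid edges'', and those of the ``other loops'', decrease along the list. Then (C2) holds for $m_1$ by (C1), and for the remaining men by the choice of the list. Hence $C^*$ is admissible.

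The \emph{utility vector} of a set $D$ of columns is given by $u_v=\min_{h\in D}c_{v,h}$. We say that $D$ \emph{dominates} column $h$ \emph{in row $v$} if $c_{v,h}\le u_v$. An \emph{ordinal basis} is a set of $n$ columns that dominates every column in some row. A feasible basis that is also an ordinal basis is \emph{dominating}, and so is the corresponding vertex of $P$. Scarf's lemma states that a dominating vertex exists, and Scarf's algorithm searches for one.

\subsection{Our Contributions}\label{sec:contribution}

\paragraph{Polynomiality in the Marriage Model.}
We give a new proof of the main theorem of~\cite{FHS} (Theorem~4 there; all references are to the arXiv version), including the iteration bound obtained in that paper.

\begin{theorem}[Faenza, He and Sethuraman]\label{thm:FHS}
For every marriage instance there is a cardinal pivoting rule under which Scarf's algorithm on $(A,\one,C^*)$ stops after $O(n^2)$ iterations, runs in polynomial time, and returns the characteristic vector of a stable matching.
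\end{theorem}

The statement we actually prove is stronger.

\begin{theorem}\label{thm:main}
Let $C$ be admissible and $b\in\Q^V_{>0}$. Under every cardinal pivoting rule, Scarf's algorithm on $(A,b,C)$ reaches a dominating vertex within $2|E|\le n^2/2$ iterations. If $b=\one$, this vertex is the characteristic vector of a stable matching.
\end{theorem}

\paragraph{Perturbations.}
A separate argument in~\cite[Section~6]{FHS} establishes polynomial convergence for one particular perturbation of $b=\one$. Since $b$ is arbitrary in Theorem~\ref{thm:main}, we obtain it for every small perturbation (Corollary~\ref{cor:perturbation}). We do not revisit the results of~\cite{FHS} on which stable matchings are dominating vertices.

\subsection{Related Literature}\label{sec:related}

The closest work is~\cite{FHS}, and several ingredients come from it: the matrix $C^*$, the notions of disliked edge and separator, the alternation of man- and woman-disliked edges in a pivot, and the use of the women's total utility to measure progress. The last of these echoes~\cite{GS}. The proof in~\cite{FHS} also characterizes the bases as forests, tracks an unmatched woman, and determines which men have a loop in the ordinal basis. It splits cardinal pivots into paths and cycles, each degenerate or not, and treats the final phase separately. Here a single directed cycle replaces all of these steps.

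Attaching slack columns to an extra node, so that pivots become cycles, is standard in the network simplex method~\cite{AMO}. That a complementary pivoting path keeps a consistent orientation is a theme of Shapley~\cite{Shapley} and Todd~\cite{Todd}. Our sign invariant is in that spirit, although we use none of their results.

Among later papers, Chandrasekaran, Faenza, He and Sethuraman~\cite{CFHS} give a polynomial pivoting rule for arborescence hypergraphs, a class that does not contain the marriage model. Chandrasekaran and Kalathur~\cite{CK} find stable matchings in network hypergraphs through kernels, without Scarf's algorithm. Cs\'aji~\cite{Csaji} shows that the problem is PPAD-complete for unimodular hypergraphs. We are not aware of another proof of Theorem~\ref{thm:FHS}, or of an earlier bound valid for all pivoting rules.

\section{Technical Overview}\label{sec:overview}

In an ordinal basis, each agent \emph{dislikes} the column that minimizes his or her row. The column disliked by $m_1$ is a valid edge, and the man on it is called the \emph{separator}. We call a column \emph{negative} if it is disliked by a woman or is the loop of the separator. The proof has two steps, one for each half of an iteration.
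\begin{enumerate}
\item {\bf Cardinal pivot.} If the column entering the feasible basis is not negative, then only negative columns decrease, so the leaving column is negative (Lemma~\ref{lem:cardinal}).
\item {\bf Ordinal pivot.} If a negative column leaves the ordinal basis, then the column replacing it is not negative, and the potential
\begin{equation}\label{eq:potential}
\Phi=\sum_{w\in W}u_w-u_{m_1}
\end{equation}
strictly increases (Lemma~\ref{lem:ordinal}).
\end{enumerate}
The potential takes at most $2|E|$ values. Neither step refers to the current vertex, which is why degeneracy and the right-hand side play no role.

\section{Review of Scarf's Algorithm}\label{sec:review}

From now on, $C$ is admissible. We write $D+e$ and $D-f$ for adding and removing a column.

\subsection{Disliked Columns}

Let $D$ be an ordinal basis, and let $d(v)$ be the column of $D$ with the smallest entry in row $v$. We say that $v$ \emph{dislikes} $d(v)$. Each column of $D$ is dominated in some row $v$, and therefore equals $d(v)$. Since $|D|=n$, the map $d:V\to D$ is a bijection.

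The next lemma is Scarf's description of an ordinal pivot~\cite{Scarf}. It has nothing to do with matchings; for completeness, we prove it in Appendix~\ref{app:scarf}.

\begin{lemma}[Scarf]\label{lem:scarf}
Let $D$ be an ordinal basis and $f=d(v)$, and suppose that $D-f$ contains a valid edge. Let $g$ minimize row $v$ over $D-f$, and let $r\ne v$ be the agent with $d(r)=g$. There is exactly one column $e'\notin D$ such that $D'=D-f+e'$ is an ordinal basis. In $D'$, agent $v$ dislikes $g$, agent $r$ dislikes $e'$, and all others dislike the same columns as in $D$. In particular, $u_v$ strictly increases, $u_r$ strictly decreases, and no other utility changes.
\end{lemma}

\subsection{Scarf Pairs and Pivots}

A \emph{Scarf pair} $(B,D)$ consists of a feasible basis $B$ and an ordinal basis $D$ with $B\setminus D=\{\ell_1\}$. The unique column $e\in D\setminus B$ is its \emph{entering column}. Thus
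\[
B\cup D=B+e=D+\ell_1 .
\]
Initially, $B$ is the set of all loops, and $e$ is the valid edge with the largest entry in row $m_1$. The set $D=B-\ell_1+e$ is an ordinal basis, since it dominates each loop $\ell_v$ in row $v$ and each valid edge in row $m_1$. An \emph{iteration} consists of the following steps.

\begin{enumerate}
\item \emph{Cardinal pivot.} Let $x$ be the vertex given by $B$, and let $y$ be the unique vector supported on $B+e$ with $Ay=0$ and $y_e=1$. As in the simplex method, the \emph{candidates} are the columns $f$ that minimize $x_f/|y_f|$ subject to $y_f<0$. A \emph{cardinal pivoting rule} is any way of selecting a candidate $f$. The set $B'=B+e-f$ is a feasible basis. If $f=\ell_1$, then $B'=D$ and the algorithm stops.
\item \emph{Ordinal pivot.} Otherwise, $f$ is replaced in $D$ by the column $e'$ of Lemma~\ref{lem:scarf}, giving $D'$. If $e'=\ell_1$, then $B'=D'$ and the algorithm stops. If not, it continues from the Scarf pair $(B',D')$, whose entering column is $e'$.
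\end{enumerate}
In both stopping cases, $B'$ is a dominating basis.

\section{Polynomiality of Scarf's Algorithm in the Marriage Model}\label{sec:poly}

Throughout this section $(B,D)$ is a Scarf pair with entering column $e$. Primes refer to the next pair.

\subsection{The Separator}

\begin{lemma}\label{lem:separator}
\leavevmode
\begin{enumerate}
\item[(i)] For every agent $v\ne m_1$, the column $d(v)$ contains $v$.
\item[(ii)] The column $d(m_1)$ is a valid edge. The man $s$ on it is called the \emph{separator}.
\item[(iii)] Among the valid edges of $D$ containing $s$, the worst for $s$ is $d(m_1)$. If $s\ne m_1$, then $d(s)=\ell_s$. Hence $\ell_s\in B\cup D$ in all cases.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) As $B$ is a basis, one of its columns contains $v$. This column is not $\ell_1$, so it lies in $D$. By (C1), the minimizer of row $v$ over $D$ then contains $v$ as well.

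(ii) The set $D$ has $n$ columns and omits $\ell_1$, so it contains a valid edge. In row $m_1$, valid edges lie below all loops other than $\ell_1$.

(iii) The first claim follows from (C2), since $d(m_1)$ minimizes row $m_1$ over $D$. If $s\ne m_1$, then $d(s)\ne d(m_1)$, so $d(s)$ lies below $d(m_1)$ in row $s$. The only column of $D$ that can do so is $\ell_s$.
\end{proof}

\begin{definition}
The set of \emph{negative} columns of $(B,D)$ is $N=\{d(w):w\in W\}\cup\{\ell_s\}$.
\end{definition}

\subsection{Pivoting}

\subsubsection{Cardinal Pivots}

\begin{lemma}\label{lem:cardinal}
If $e\notin N$, then every candidate belongs to $N$.
\end{lemma}

\begin{proof}
Add a node $\rho$, and regard each loop $\ell_v$ as an edge between $v$ and $\rho$. Assign the columns of $B\cup D=D+\ell_1$ to the nodes as follows:
\[
\rho\mapsto \ell_s,\qquad s\mapsto d(m_1),\qquad m_1\mapsto \ell_1\ \text{ if } m_1\ne s,\qquad v\mapsto d(v)\ \text{ for all other } v.
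\]
By Lemma~\ref{lem:separator}, this is a bijection, and each node is an endpoint of its column. Direct each column away from its node. Every node now has exactly one outgoing arc, so there is a directed cycle $Z$.

The arcs in $N$ are those whose tail is a woman or $\rho$. Hence the arc leaving a man is outside $N$, while every arc entering him is in $N$. The arc leaving a woman is in $N$, while every arc entering her comes from a man (the arc of $\rho$ goes to $s$) and is outside $N$. So each agent on $Z$ meets one arc of $Z\cap N$ and one arc of $Z\setminus N$. Define
\[
y=+1 \text{ on } Z\setminus N,\qquad y=-1 \text{ on } Z\cap N,\qquad y=0 \text{ elsewhere}.
\]
Since $\rho$ is not a row of $A$, we have $Ay=0$. The columns of $B$ are independent, so $e\in Z$, and $e\notin N$ gives $y_e=1$. Thus $y$ is the vector of the cardinal pivot. Every candidate $f$ has $y_f<0$, and so lies in $N$.
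\end{proof}

\subsubsection{Ordinal Pivots}

\begin{lemma}\label{lem:ordinal}
Suppose that the cardinal pivot removes a column $f\in N$ other than $\ell_1$. Then the ordinal pivot is well defined and, unless the algorithm stops, $\Phi'>\Phi$ and $e'\notin N'$.
\end{lemma}

\begin{proof}
We have $f=d(v)$, where either $v$ is a woman, or $v=s\ne m_1$ and $f=\ell_s$. As $B'$ is a basis, some column of $B'-\ell_1=D-f$ contains $v$. By (C1), the minimizer $g$ of row $v$ over $D-f$ contains $v$. It lies above $f$ in row $v$, so it is not $\ell_v$. Thus $g$ is a valid edge, and Lemma~\ref{lem:scarf} applies. Let $r\neq v$ be the agent with $d(r)=g$.
\begin{itemize}
\item If $v$ is a woman, then by Lemma~\ref{lem:separator}(i), $r$ is either $m_1$ or the man on $g$. The utility of the woman $v$ increases, and that of the man $r$ decreases.
\item If $v=s$, then $g=d(m_1)$ by Lemma~\ref{lem:separator}(iii), so $r=m_1$. The utility of $m_1$ decreases, and no woman's utility changes.
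\end{itemize}
In both cases $\Phi'>\Phi$, and $e'=d'(r)$ is disliked by a man, hence by no woman.

It remains to check that $e'\ne\ell_{s'}$ when the algorithm continues. If $r=m_1$, then $e'$ is a valid edge by Lemma~\ref{lem:separator}(ii). If $r\ne m_1$, then $d'(m_1)=d(m_1)$, so $s'=s$. In this case $\ell_{s'}\in D+\ell_1$, whereas $e'\notin D+\ell_1$.
\end{proof}

\subsection{Convergence}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first entering column is the valid edge $d(m_1)$, which is not negative. By Lemmas~\ref{lem:cardinal} and~\ref{lem:ordinal} and induction, no entering column is negative, and the integer $\Phi$ strictly increases from each Scarf pair to the next. By Lemma~\ref{lem:separator} and (C1), every Scarf pair satisfies
\[
1\le u_{m_1}\le |E|\qquad\text{and}\qquad 0\le u_w\le|\{h\in E: w\in h\}|\quad\text{for all } w\in W.
\]
Hence $-|E|\le\Phi\le|E|-1$. The algorithm therefore visits at most $2|E|$ Scarf pairs, and performs one iteration from each.

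Now let $b=\one$. We recall the standard argument~\cite{AF} that any dominating basis gives a stable matching. Its vertex is integral by total unimodularity, so it is the characteristic vector of a matching $\mu$ contained in the basis. Every valid edge $h$ is dominated in some row $v$, so $c_{v,h}\le u_v\le c_{v,\mu(v)}$. By (C1), $h$ contains $v$, and $v$ does not strictly prefer $h$ to $\mu(v)$. Thus $\mu$ is stable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FHS}]
Apply Theorem~\ref{thm:main} to the admissible matrix $C^*$, with the rule that selects the candidate of smallest index. A cardinal pivot is one simplex pivot, and an ordinal pivot is one scan of $C^*$ (see Appendix~\ref{app:scarf}). Each iteration therefore takes polynomial time.
\end{proof}

\begin{example}
Take two men and two women, where $m_1$ and $w_2$ rank each other first, and so do $m_2$ and $w_1$. The table shows a run on $(A,\one,C^*)$ in which the separator's loop leaves only when it must, until the last step. This is the opposite of the priority used in~\cite{FHS}.
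\[
\begin{array}{c|c|c|c|c|c}
\text{entering} & \text{separator} & \text{nodes of } Z & \text{candidates} & \text{leaving} & \Phi\\ \hline
m_2w_1 & m_2 & \rho,m_2,w_1 & \ell_{m_2},\ \ell_{w_1} & \ell_{w_1} & -4\\
m_2w_2 & m_2 & \rho,m_2,w_2 & \ell_{m_2} & \ell_{m_2} & -1\\
m_1w_2 & m_1 & \rho,m_1,w_2 & \ell_{1},\ \ell_{w_2} & \ell_{w_2} & 0\\
\ell_{m_2} & m_1 & \rho,m_1,w_2,m_2 & \ell_{1},\ m_2w_2 & \ell_{1} & 1
\end{array}
\]
The output is the stable matching $\{m_1w_2,\,m_2w_1\}$.
\end{example}

\section{Convergence Through a Perturbation of the Polytope}\label{sec:perturbation}

\begin{corollary}\label{cor:perturbation}
Let $C$ be admissible, and let $b\in\Q^V$ satisfy $\|b-\one\|_1<1$. Scarf's algorithm on $(A,b,C)$ stops within $2|E|$ iterations. Its final basis is dominating for $(A,\one,C)$, and therefore gives a stable matching.
\end{corollary}

\begin{proof}
Since $b>0$, the bound follows from Theorem~\ref{thm:main}. Let $B$ be the final basis. By total unimodularity, $A_B^{-1}$ has entries in $\{0,\pm1\}$. So $A_B^{-1}\one$ is integral, and it differs from $A_B^{-1}b\ge0$ by less than $1$ in each coordinate. Hence $A_B^{-1}\one\ge 0$. Being an ordinal basis does not depend on $b$.
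\end{proof}

The perturbation of~\cite{FHS} adds $\epsilon,\epsilon^2,\dots,\epsilon^n$ to the entries of $\one$ in a particular order. For $0<\epsilon\le1/2$, Corollary~\ref{cor:perturbation} covers this order and every other one.

\section{Conclusions and Future Work}

On the marriage model, the fast convergence of Scarf's algorithm is a property of the ordinal matrix and does not depend on how degeneracy is resolved. Our proof uses the two sides of the market to assign signs, and uses (C2) to attach the column disliked by $m_1$ to a loop. It therefore says nothing about the roommate problem, nor about arbitrary ordinal matrices on the bipartite matching polytope, a question raised in~\cite{FHS}. Matrices satisfying (C1) alone are a natural next case.

\appendix

\section{Proof of Lemma~\ref{lem:scarf}}\label{app:scarf}

Let $\bar u$ be the utility vector of $D-f$. Then $\bar u_v=c_{v,g}>u_v$, and $\bar u_z=u_z$ for $z\ne v$. Define
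\[
K=\{h: c_{z,h}>\bar u_z\text{ for all } z\ne r\}.
\]
Since $D-f$ contains a valid edge, (C1) gives $\ell_r\in K$. Moreover $K\cap D=\emptyset$: the column $d(z)$ with $z\ne r$ fails the condition in row $z$, and $d(r)=g$ fails it in row $v$.

\emph{Existence.} Let $e'$ maximize row $r$ over $K$. The set $D$ dominates $e'$, and it can only do so in row $r$. Hence $c_{r,e'}<u_r$. The utility vector of $D'=D-f+e'$ is thus $\bar u$ with its $r$-th entry lowered to $c_{r,e'}$. So $D'$ dominates the columns of $K$ in row $r$, and every other column in some row $z\ne r$. It is therefore an ordinal basis, and its disliked columns are as stated.

\emph{Uniqueness.} Let $D-f+h$ be an ordinal basis with $h\notin D$, and let $u'$ be its utility vector. Exactly one agent dislikes $h$, and every other agent dislikes his or her minimizer over $D-f$. Since $v$ and $r$ share the minimizer $g$, the agent who dislikes $h$ is $v$ or $r$.

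Suppose it is $v$. Then $c_{z,h}>u'_z=u_z$ for all $z\ne v$. So $D$ dominates $h$ in row $v$, which gives $u'_v=c_{v,h}<u_v=c_{v,f}$. Also $u'_z=u_z<c_{z,f}$ for $z\ne v$. Thus $D-f+h$ does not dominate $f$, a contradiction.

Hence it is $r$. Then $h\in K$, and $D-f+h$ can dominate $e'$ only in row $r$. This gives $c_{r,e'}\le c_{r,h}$, so $h=e'$. \qed

\end{document}
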